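\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\wt}{\widetilde}
\newcommand{\del}{\partial}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\define}[1]{\textbf{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Spun pseudo-Anosov maps via Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
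Landry, Minsky and Taylor proved that an atoroidal endperiodic map is isotopic to the return map of a pseudo-Anosov suspension flow to a leaf of a transverse depth one foliation. We give a short proof which takes place mostly on surfaces and needs no dynamic blowup. We extend the map from a compact core to a closed surface and compose with Dehn twists outside the core. For most choices of exponents the result is pseudo-Anosov and the junctures are core curves of flat cylinders. The foliation can then be written down by a formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a connected, noncompact surface $L$ with empty boundary and finitely many ends, none of them planar. A homeomorphism of $L$ is \define{endperiodic} when some power of it attracts toward or repels from each end, and \define{atoroidal} when no multicurve is invariant up to isotopy. Our conventions are set out in Section~\ref{sec:background}.

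Thurston \cite{Thu86} produced such maps by spinning the fiber of a fibered hyperbolic $3$-manifold around a closed surface. Landry, Minsky and Taylor \cite{LMTa} showed that all atoroidal endperiodic maps arise this way, up to isotopy, and that the resulting foliation can be made transverse to the pseudo-Anosov suspension flow. The return map to a noncompact leaf is called \emph{spun pseudo-Anosov}. It is said to be spA$^+$ if the flow is used as it stands, and spA if the flow may first be dynamically blown up.

Here we give a new proof of their theorem, in its stronger spA$^+$ form. There are three steps:
\begin{itemize}
\item Restrict the map to a large compact core, and extend the restriction in any way to a closed surface.
\item Compose with Dehn twists away from the core, so that the extension becomes pseudo-Anosov and the junctures have flat geodesic representatives that avoid the cone points.
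\item Move the junctures to these geodesics. The endperiodic map now \emph{equals} the pseudo-Anosov map on the core, and the spinning can be done by hand.
\end{itemize}

\subsection{Motivation from flat geometry}
Suppose that $\Phi$ is a pseudo-Anosov map of a closed surface and that $c$ and $\Phi(c)$ are disjoint curves cobounding a subsurface $X$. In the mapping torus, $X$ and the flow annulus from $c$ to $\Phi(c)$ together form a closed surface, which can be tilted to be transverse to the flow. It is easy to arrange this picture up to isotopy. The difficulty is to find an actual curve that is disjoint from its image under the pseudo-Anosov representative.

Since $\Phi$ is affine in its singular flat metric, it takes geodesics to geodesics, and so the flat geodesic is the natural candidate. Unfortunately, the geodesics of disjoint curves can touch at cone points. They cannot do so when they run through the interiors of flat cylinders, and Dehn twisting about a curve creates a cylinder around it. Moreover, an endperiodic map prescribes $\Phi$ only on a subsurface, so we are free to twist about the boundary of that subsurface.

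\subsection{Main results}
The theorem to be proved combines the first two theorems of \cite{LMTa} with the embedding statement that accompanies them \cite[Theorems 3.2, 3.3 and 4.2]{LMTa}.

\begin{thm}[Landry--Minsky--Taylor]\label{th:main}
The following are equivalent for an endperiodic map $g\colon L\to L$:
\begin{enumerate}
\item $g$ is atoroidal,
\item $g$ is isotopic to an spA map,
\item $g$ is isotopic to an spA$^+$ map.
\end{enumerate}
When they hold, the compactified mapping torus of $g$ embeds in a closed fibered hyperbolic $3$-manifold, and its foliation extends to a depth one foliation transverse to the pseudo-Anosov suspension flow.
\end{thm}

See Theorem~\ref{th:construction} and Proposition~\ref{prop:converse}. We deduce it from a statement about surfaces, made precise in Theorem~\ref{th:extension}.

\begin{thm}[Pseudo-Anosov extensions]\label{th:intro_ext}
Let $g\colon L\to L$ be atoroidal and endperiodic. There are arbitrarily large cores $K\subset L$ with the following property. After a compactly supported isotopy, $g$ permutes the junctures as before and coincides on $K$ with a pseudo-Anosov homeomorphism of a closed surface containing $K\cup g(K)$.
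\end{thm}

The cylinders are supplied by the next theorem. We write $T_c$ for the Dehn twist about $c$, and call $c$ a \define{cylinder curve} of a pseudo-Anosov map if it is homotopic to a closed geodesic of the associated flat metric that contains no cone point.

\begin{thm}[Twisting creates cylinders]\label{th:twist}
Let $G$ be a homeomorphism of a closed surface of genus at least $2$, and let $c$ be a curve. For all but at most $35$ integers $n$,
\begin{enumerate}
\item no periodic curve of $T_c^nG$ crosses $c$, and
\item if $T_c^nG$ is isotopic to a pseudo-Anosov map $\Phi$, then $c$ is a cylinder curve of $\Phi$.
\end{enumerate}
\end{thm}

The value $35$ is unimportant. What we use is that it is independent of $G$ and $c$.

Besides standard surface topology, the construction relies on the Nielsen--Thurston classification. Thurston's hyperbolization of mapping tori is quoted at the end, because the definition of an spA map asks for a hyperbolic manifold. The easy implication $(2)\Rightarrow(1)$ uses Novikov's theorem.

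\subsubsection*{Earlier work}
The plan of closing up $g$ to a fibered manifold in a sufficiently generic way, and then spinning, is due to \cite{LMTa}, which contains the only previous proof that we know. There the compactified mapping torus is doubled with a twisted gluing, and the double is shown to be hyperbolic using JSJ theory. Its gluing surface is made almost transverse to the flow by Fried's work on fibered cones \cite{Fri79} and a strong form \cite{LMTb} of Mosher's transverse surface theorem \cite{Mos91}, proved with veering triangulations. The foliation is recognized by a uniqueness theorem of Cantwell and Conlon. Removing the blowup takes a second construction and an analysis of dynamics at infinity, based on Candel's uniformization and Fenley's quasigeodesic theorem \cite{Fen09}. None of these tools is used here. The further results of \cite{LMTa}, on stretch factors, foliation cones and Handel--Miller laminations, are not reproved.

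Part (1) of Theorem~\ref{th:twist} is a variant of Fathi's theorem \cite{Fat87}, which extended work of Long and Morton \cite{LM86}: if the $G$-orbit of $c$ fills, then $T_c^nG$ is pseudo-Anosov with at most seven exceptions. Our proof of it is in the same spirit. The twisting number and the estimates for it in Section~\ref{sec:twisting} are versions of familiar facts about annular projections \cite{Min96,MM00}. The principle that large twisting forces a flat cylinder appears in work of Rafi \cite{Raf05} and of Minsky and Taylor \cite{MT17}. We prove the forms that we need from scratch. Transverse surfaces built from pieces of a fiber and flow annuli go back at least to Cooper, Long and Reid \cite{CLR94}.

\section{Background}\label{sec:background}

Surfaces are oriented and homeomorphisms preserve orientation, as in \cite{LMTa}, whose mapping tori are oriented. A \define{curve} is a homotopically nontrivial simple closed curve. A \define{multicurve} is a nonempty finite union of disjoint, pairwise nonisotopic curves. We write $i(\cdot,\cdot)$ for geometric intersection number and say that two curves \define{cross} if it is positive. A curve is \define{periodic} for a homeomorphism if a positive power fixes its isotopy class.

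\subsection{Endperiodic maps, junctures, and mapping tori}\label{sec:endperiodic}
An end of $L$ is \define{attracting} for $g$ if, for some neighborhood $U$ and some $n\ge1$, the sets $U\supset g^n(U)\supset g^{2n}(U)\supset\cdots$ form a neighborhood basis of the end. It is \define{repelling} if it is attracting for $g^{-1}$. The map $g$ is endperiodic if every end is of one of these two kinds.

Note that $g$ is atoroidal exactly when it has no periodic curve. Indeed, the components of an invariant multicurve are periodic. Conversely, the orbit of a periodic curve fills a compact subsurface that is invariant up to isotopy, and its boundary gives an invariant multicurve.

We use the usual description of the ends; see \cite[Section 2.2]{FKLL23} or \cite{Fen97}. Consider an orbit of $p$ attracting ends. The points escaping to these ends form an infinite cyclic cover, with $p$ components, of a closed connected surface. Cutting that surface along a nonseparating curve dual to the cover and lifting, we obtain curves $c_j=g^j(c_0)$ and compact connected subsurfaces $X_j=g^j(X_0)$ of positive genus, with
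\[
\del X_j=c_j\cup c_{j+p}.
\]
We call $c_j$ the \define{juncture} and $X_j$ the \define{layer} of index $j$. Distinct layers meet only along common boundary curves. The closed sets $E_k=\bigcup_{j\ge k}X_j$ form a neighborhood basis for the $p$ ends, and $\del E_k=c_k\cup\dots\cup c_{k+p-1}$. For an orbit of repelling ends the same holds with $g^{-1}$ in place of $g$.

We fix these choices for each orbit of ends, and leave the orbit out of the notation. After shifting indices, the sets $E_0$ of different orbits are disjoint. For $k\ge0$, the \define{core} $K_k$ is the closure of the complement of all the sets $E_k$. It is compact and connected, and $g(K_k)\subset K_{k+1}$. Shifting further, we assume that $K_0$ has positive genus.

The \define{mapping torus} of a surface homeomorphism $g\colon L\to L$ is
\[
M_g=L\times\R\,\big/\,(x,t+1)\sim(g(x),t).
\]
We write its points as $[x,t]$ and regard $t$ as a map to $\R/\ZZ$. The \define{suspension flow} increases $t$ at unit speed. When $g$ is endperiodic, adding an endpoint to each escaping flow ray gives the \define{compactified mapping torus} $N_g$, foliated by the fibers of $t$ and the components of $\del N_g$ \cite[Section 3]{FKLL23}. If $\sigma_t$ is a compactly supported isotopy starting at the identity and $f=g\sigma_1$, then $[x,t]\mapsto[\sigma_t(x),t]$, for $0\le t\le1$, extends to a foliation preserving homeomorphism $N_f\to N_g$.

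A cooriented foliation $\FF$ of a closed $3$-manifold $M$ has \define{depth one} if the union $\FF_0$ of its compact leaves is nonempty and the other leaves are the components of the fibers of a fibration $M\ssm\FF_0\to\R/\ZZ$.

\subsection{Closed surfaces and pseudo-Anosov maps}\label{sec:facts}
Let $S$ be a closed surface of genus at least $2$, with a fixed hyperbolic metric. We need the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:isotopy} Two multicurves whose components are homotopic in pairs differ by an ambient isotopy. If $Y\subset S$ is a connected subsurface bounded by a multicurve, then curves in $Y$ that are isotopic in $S$ are isotopic in $Y$. If a homeomorphism of $S$ is isotopic to the identity and preserves $Y$, then its restriction to $Y$ is isotopic to the identity, the boundary being allowed to move. See \cite{Eps66} and \cite[Lemma 2.9 and Section 3.6]{FM12}.

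\item\label{F:NT} A homeomorphism of $S$ is isotopic to a pseudo-Anosov map if and only if it has no periodic curve \cite[Chapters 13 and 14]{FM12}. The mapping torus of a pseudo-Anosov map is hyperbolic \cite{Thu98,Ota01}.

\item\label{F:flat} A pseudo-Anosov map $\Phi$ is affine in a singular flat metric with cone angles greater than $2\pi$, in which its invariant foliations are horizontal and vertical. These foliations straighten to measured geodesic laminations $\lambda^\pm$ without atoms, satisfying $\Phi\lambda^\pm=\mu^{\pm1}\lambda^\pm$ for some $\mu>1$ and $i(\lambda^\pm,c)>0$ for all curves $c$. In the universal cover, all but countably many leaves of $\wt\lambda^\pm$ have the same ideal endpoints as a nonsingular leaf of the corresponding foliation \cite{FM12,Lev83}.
\end{enumerate}

Call a flat geodesic \define{regular} if it contains no cone point. Both $\Phi$ and $\Phi^{-1}$ take regular geodesics to regular geodesics. By Gauss--Bonnet, two distinct regular lines in $\wt S$ meet at most once, and they cross where they meet. If they are lifts of closed geodesics and do meet, their ideal endpoints are therefore linked. This gives:

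\begin{enumerate}[resume,label=(F\arabic*)]
\item\label{F:disjoint} Regular closed geodesics representing the components of a multicurve are simple and pairwise disjoint.
\end{enumerate}

\section{Twisting and cylinder curves}\label{sec:twisting}

In this section we prove Theorem~\ref{th:twist} and derive the form in which it will be applied:

\begin{proposition}[Twisting in a subsurface]\label{prop:subsurface}
Let $F$ be a homeomorphism of $S$, and let $Z\subset S$ be a connected subsurface of positive genus bounded by a multicurve. There is a homeomorphism $\Psi$ supported in $Z$ such that
\begin{enumerate}
\item every periodic curve of $\Psi F$ can be isotoped off $Z$, and
\item if $\Psi F$ is isotopic to a pseudo-Anosov map $\Phi$, then each component of $\del Z$ is a cylinder curve of $\Phi$.
\end{enumerate}
\end{proposition}

\subsection{Twisting numbers}
For now we represent curves by hyperbolic geodesics, and let lifts of homeomorphisms act on geodesics through their ideal endpoints. Fix an oriented curve $c$, a lift $\wt c\subset\wt S$, and the positive generator $\tau$ of its stabilizer. The endpoints of $\wt c$ cut the circle at infinity into open arcs $I_-$ and $I_+$, on its left and right. Identify each arc with $\R$ so that $\tau$ acts by $x\mapsto x+1$. A geodesic $\ell$ crossing $\wt c$ has endpoints $\ell_\pm\in I_\pm$, and its \define{twisting number} is
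\[
\tw(\ell)=\ell_+-\ell_-.
\]
If $\ell$ and $\ell'$ both cross $\wt c$, then $\tau^j\ell$ crosses $\ell'$ exactly when $j$ lies strictly between $\ell'_--\ell_-$ and $\ell'_+-\ell_+$. So for each integer $d\ge1$,
\begin{equation}\label{eq:cross}
|\tw(\ell)-\tw(\ell')|>d\quad\Longrightarrow\quad d\text{ consecutive $\tau$-translates of $\ell$ cross $\ell'$.}
\end{equation}
In particular, the twisting numbers of lifted leaves of a single lamination differ by at most $1$.

\begin{lemma}\label{lem:shift}
Let $H$ be a homeomorphism preserving $c$ and its orientation, and let $\wt H$ be a lift preserving $\wt c$. There is a number $\rho(H)$ such that
\[
|\tw(\wt H\ell)-\tw(\ell)-\rho(H)|\le2
\]
for all $\ell$ crossing $\wt c$. If $H$ is a product of twists about the components of a multicurve containing $c$, with exponent $n$ on $c$, then we may take $\rho(H)=n$.
\end{lemma}

\begin{proof}
On each of $I_\pm$, the map $\wt H$ is increasing and commutes with $x\mapsto x+1$, so any two values of $\wt H(x)-x$ differ by less than $1$. Choose one such value $\rho_\pm$ on $I_\pm$ and put $\rho(H)=\rho_+-\rho_-$.

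For the second statement, remove the lifts of the twisting annuli from $\wt S$ and consider the two remaining regions adjacent to the strip around $\wt c$. Changing $\wt H$ by a power of $\tau$, which does not affect twisting numbers, we may assume that it is the identity on the left region. It then agrees with $\tau^n$ on the right one; this fixes our sign convention for twists. The two regions accumulate at points of $I_-$ and $I_+$ respectively, so we may take $\rho_-=0$ and $\rho_+=n$.
\end{proof}

The next lemma says that a curve cannot twist far relative to a lamination that it meets no more than $c$ does.

\begin{lemma}\label{lem:few}
Let $\lambda$ be a measured geodesic lamination, possibly a curve, with $i(\lambda,c)>0$. Let $b$ be a curve with $i(\lambda,b)\le i(\lambda,c)$. If a leaf $\ell$ of $\wt\lambda$ and a lift $\wt b$ of $b$ both cross $\wt c$, then $|\tw(\ell)-\tw(\wt b)|\le6$.
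\end{lemma}

\begin{proof}
Suppose not, and let $\Omega$ be the set of leaves of $\wt\lambda$ that cross $\wt c$. Each has twisting number differing from $\tw(\wt b)$ by more than $5$. By \eqref{eq:cross}, every $\tau$-orbit in $\Omega$ has at least five members that cross $\wt b$.

Let $u$ generate the stabilizer of $\wt b$, and let $x=\wt b\cap\wt c$. Since $c$ is simple, $u\wt c$ is disjoint from $\wt c$ and has both endpoints in one of the arcs $I_\pm$. For the same reason it does not cross $\tau u\wt c$, so these endpoints are at distance at most $1$. Hence at most one member of each $\tau$-orbit in $\Omega$ crosses $u\wt c$. The same is true of $u^{-1}\wt c$.

A leaf in $\Omega$ that crosses neither line stays between them, so it can meet $\wt b$ only between $u^{-1}x$ and $ux$. Thus at least three members of every orbit cross this segment of $\wt b$. The segment has transverse measure at most $2\,i(\lambda,b)$, and a fundamental domain for the action of $\tau$ on $\Omega$ has measure $i(\lambda,c)$. We get $3\,i(\lambda,c)\le2\,i(\lambda,b)$, a contradiction.
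\end{proof}

\begin{lemma}\label{lem:cylinder}
Let $\Phi$ be pseudo-Anosov. Suppose that $|\tw(\ell^+)-\tw(\ell^-)|>3$ for all leaves $\ell^\pm$ of $\wt\lambda^\pm$ that cross $\wt c$. Then $c$ is a cylinder curve of $\Phi$.
\end{lemma}

\begin{proof}
We work in the lifted flat metric. By \ref{F:flat}, we can choose such leaves $\ell^\pm$ having the same endpoints as a regular horizontal line $h$ and a regular vertical line $v$. By \eqref{eq:cross}, after replacing $v$ by a translate, $h$ crosses $v$, $\tau v$ and $\tau^2v$. So each of the disjoint lines $h,\tau h$ crosses each of the disjoint lines $\tau v,\tau^2v$, and the four lines cut out a quadrilateral $R$. Each corner of $R$ has exterior angle at most $\pi/2$, and cone points carry negative curvature. By Gauss--Bonnet, $R$ is a Euclidean rectangle with no cone points.

The points $x=h\cap\tau v$ and $\tau x=\tau h\cap\tau^2v$ are opposite corners of $R$. Let $\delta$ be the diagonal joining them. The rectangles $R$ and $\tau R$ lie on opposite sides of $\tau h$ and on opposite sides of $\tau^2v$, so they occupy opposite quadrants at $\tau x$. Since $\delta$ and $\tau\delta$ make equal angles with the horizontal, they meet there at angle $\pi$. Therefore $\bigcup_j\tau^j\delta$ is a regular geodesic, and it projects to a closed geodesic homotopic to $c$.
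\end{proof}

\subsection{Twisting about one curve}

\begin{proof}[Proof of Theorem~\ref{th:twist}]
Write $G_n=T_c^nG$. Equalities between curves or maps in this proof are up to isotopy.

\smallskip
\noindent\textbf{Case 1:} \textit{$G^k(c)$ crosses $c$ for some $k\ge1$.}

Take the least such $k$, and put $a=G^{-k}(c)$ and $b=G^k(c)$. Both cross $c$. For $|j|<k$ the curve $G^j(c)$ does not cross $c$, so it is fixed by $T_c$. It follows that
\[
G_n^{-k}(c)=a\qquad\text{and}\qquad G_n^k(c)=T_c^n(b).
\]
Fix lifts $\wt a$ and $\wt b$ crossing $\wt c$. By Lemma~\ref{lem:shift}, $T_c^n(b)$ has a lift $\wt b_n$ crossing $\wt c$ whose twisting number is within $2$ of $\tw(\wt b)+n$. All but at most $35$ integers $n$ satisfy $|\tw(\wt b)+n-\tw(\wt a)|>17$, and for these
\begin{equation}\label{eq:far}
|\tw(\wt b_n)-\tw(\wt a)|>15.
\end{equation}

Suppose that a periodic curve of $G_n$ crosses $c$. Choose $\gamma$ in its finite orbit so as to maximize $i(\gamma,c)$. Then
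\[
i(\gamma,G_n^{\pm k}(c))=i(G_n^{\mp k}(\gamma),c)\le i(\gamma,c).
\]
By Lemma~\ref{lem:few}, a lift of $\gamma$ crossing $\wt c$ has twisting number within $6$ of both $\tw(\wt a)$ and $\tw(\wt b_n)$. This contradicts \eqref{eq:far} and proves (1).

Now suppose that $G_n$ is isotopic to a pseudo-Anosov map. Then
\[
i(\lambda^\pm,G_n^{\pm k}(c))=\mu^{-k}\,i(\lambda^\pm,c)\le i(\lambda^\pm,c).
\]
By Lemma~\ref{lem:few}, the leaves of $\wt\lambda^+$ crossing $\wt c$ have twisting numbers within $6$ of $\tw(\wt b_n)$, and those of $\wt\lambda^-$ have twisting numbers within $6$ of $\tw(\wt a)$. Hence (2) follows from \eqref{eq:far} and Lemma~\ref{lem:cylinder}.

\smallskip
\noindent\textbf{Case 2:} \textit{No $G^k(c)$ crosses $c$.}

In this case the orbit of $c$ is a multicurve, so some $G^k$ with $k\ge1$ fixes $c$ with its orientation. We have
\[
G_n^k=T_c^n\,T_{G(c)}^n\cdots T_{G^{k-1}(c)}^n\,G^k,
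\]
where the total exponent on $c$ is $en$ for an integer $e\ge1$ independent of $n$. This map fixes $c$, so (2) is vacuous. By two applications of Lemma~\ref{lem:shift}, a lift of $G_n^k$ preserving $\wt c$ changes every twisting number by $en+\rho(G^k)$, up to an error of at most $4$.

If a periodic curve of $G_n$ crosses $c$, iterate this lifted map on a lift of the curve crossing $\wt c$. The resulting lines are lifts of finitely many curves, so their twisting numbers are bounded. This forces $|en+\rho(G^k)|\le4$, which holds for at most nine values of $n$.
\end{proof}

\subsection{Twisting about several curves}

\begin{proof}[Proof of Proposition~\ref{prop:subsurface}]
Let $d_1,\dots,d_r$ be curves in $Z$ consisting of a parallel copy of each boundary component and a collection that fills $Z$. A curve of $S$ that crosses none of them can be isotoped off $Z$. We look for $\Psi$ of the form $T_{d_1}^{n_1}\cdots T_{d_r}^{n_r}$. For each $j$, write
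\[
\Psi F=A_j\,T_{d_j}^{n_j}B_j=T_{A_j(d_j)}^{n_j}\,A_jB_j,
\qquad\text{where } A_j=T_{d_1}^{n_1}\cdots T_{d_{j-1}}^{n_{j-1}}.
\]
Neither $A_j$ nor $B_j$ depends on $n_j$. So once the other exponents are fixed, the conclusions of Theorem~\ref{th:twist} hold for the map $\Psi F$ and the curve $A_j(d_j)$ for all but $35$ values of $n_j$. Of the $q^r$ choices of exponents in $\{1,\dots,q\}$, at most $35rq^{r-1}$ fail for some $j$. Taking $q>35r$, we find a choice that works for every $j$.

If $d_j$ is parallel to $\del Z$, then $A_j(d_j)$ is isotopic to $d_j$. This gives (2). For (1), let $\gamma$ be a periodic curve of $\Psi F$, and assume inductively that it crosses none of $d_1,\dots,d_{j-1}$. Then $A_j$ fixes $\gamma$, so $i(\gamma,d_j)=i(\gamma,A_j(d_j))=0$. Thus $\gamma$ crosses no $d_j$.
\end{proof}

\section{Pseudo-Anosov extensions}\label{sec:extension}

We now prove Theorem~\ref{th:intro_ext}, using the notation of Section~\ref{sec:endperiodic}.

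\begin{theorem}\label{th:extension}
Let $g\colon L\to L$ be atoroidal and endperiodic, and let $m\ge1$. There exist
\begin{itemize}
\item a closed surface $S$ containing $K_{m+1}$,
\item a pseudo-Anosov map $\Phi\colon S\to S$, and
\item a map $f\colon L\to L$ obtained from $g$ by a compactly supported isotopy,
\end{itemize}
such that $f=\Phi$ on $K_m$, and every layer or juncture of index at least $1$ has the same image under $f$ as under $g$.
\end{theorem}

\begin{proof}
Write $K=K_m$ and $Y=K_{m+1}$, so that $K\cup g(K)\subset Y$.

\smallskip
\noindent\textbf{Step 1:} \textit{Closing up.}

Form $S$ by gluing a single connected surface $Z_0$ of positive genus to all of $\del Y$. The junctures of nonnegative index in $Y$ cut $S$ into $K_0$, $Z_0$ and layers. All of these pieces have positive genus, so those junctures form a multicurve in $S$.

The closures of $S\ssm K$ and $S\ssm g(K)$ are connected, since each consists of $Z_0$ with chains of layers attached. They have the same Euler characteristic and the same number of boundary components. By the classification of surfaces, $g|_K$ extends to a homeomorphism $F$ of $S$.

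Let $Z$ be the closure of $S\ssm g(K)$. Replace $F$ by the map $\Psi F$ of Proposition~\ref{prop:subsurface}. Since $\Psi$ is the identity on $g(K)$, we still have $F=g$ on $K$.

\smallskip
\noindent\textbf{Step 2:} \textit{The extension is pseudo-Anosov.}

Suppose that $F$ has a periodic curve. By the proposition, its orbit is represented by curves $\gamma_j\subset g(K)$, indexed cyclically, with $F^{-1}(\gamma_j)$ isotopic to $\gamma_{j-1}$ in $S$. Both $g^{-1}(\gamma_j)=F^{-1}(\gamma_j)$ and $\gamma_{j-1}$ lie in $Y$, so by \ref{F:isotopy} they are isotopic in $Y$, and hence in $L$. They are nontrivial in $L$ because $Y$ is bounded by junctures. So $g$ has a periodic curve, contrary to hypothesis.

By \ref{F:NT}, $F$ is isotopic to a pseudo-Anosov map $\Phi$. By the proposition, the components of $\del Z=g(\del K)$ are cylinder curves of $\Phi$.

\smallskip
\noindent\textbf{Step 3:} \textit{Straightening the junctures.}

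Let $\Gamma$ be the union of the junctures of index at least $1$ that lie in $K$. Then $\del K\subset\Gamma$, and $\Gamma\cup g(\Gamma)$ is a multicurve in $S$. For each orbit of ends, the corresponding components of this multicurve form a sequence
\[
c,\ F(c),\ \dots,\ F^l(c),
\]
in which all terms but the last belong to $\Gamma$. Some term is a component of $g(\del K)$. Since cylinder curves are permuted by $\Phi$, the curve $c$ is homotopic to a regular geodesic $c^*$. Then $\Phi^j(c^*)$ is a regular geodesic homotopic to $F^j(c)$.

By \ref{F:disjoint}, these geodesics, for $0\le j\le l$ and all orbits of ends, are simple and pairwise disjoint. By \ref{F:isotopy}, we may conjugate $\Phi$ by a homeomorphism isotopic to the identity to arrange that $\Phi^j(c^*)=F^j(c)$ for all of them.

Now $\sigma=F^{-1}\Phi$ is isotopic to the identity and preserves every component of $\Gamma$. It preserves the orientations of these curves, and hence their sides, so it preserves every component of $S\ssm\Gamma$. In particular $\sigma(K)=K$, and $\sigma|_K$ is isotopic to the identity by \ref{F:isotopy}. Use this isotopy to extend $\sigma|_K$ over a thin outer collar of $\del K$ in $L$, and extend by the identity beyond the collar. We obtain a homeomorphism $\sigma'$ of $L$, isotopic to the identity with compact support, which preserves all layers and junctures of index at least $1$. Put $f=g\sigma'$. On $K$ we have $f=F\sigma=\Phi$.
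\end{proof}

\section{Existence of spA representatives}\label{sec:existence}

We recall the definitions from \cite{LMTa}. A \define{circular} pseudo-Anosov flow is a reparametrization of the suspension flow of a pseudo-Anosov map.

\begin{definition}[spA and spA$^+$]
Let $L$ be a leaf of a depth one foliation $\FF$ of a closed hyperbolic $3$-manifold. Let $\phi$ be a flow transverse to $\FF$, and let $f$ be an endperiodic map that is a power of its first return map to $L$. We call $f$ \define{spA$^+$} if $\phi$ is a circular pseudo-Anosov flow, and \define{spA} if $\phi$ is a dynamic blowup of such a flow, possibly trivial, that is minimal with respect to $\FF$.
\end{definition}

Thus spA$^+$ maps are spA. A dynamic blowup replaces some singular orbits by invariant complexes of annuli and leaves the rest of the flow unchanged up to conjugacy. All we need to know about it is that the new flow still has a dense orbit.

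The next theorem gives the implication $(1)\Rightarrow(3)$ and the last sentence of Theorem~\ref{th:main}.

\begin{theorem}\label{th:construction}
Let $g\colon L\to L$ be atoroidal and endperiodic. There exist
\begin{itemize}
\item a closed hyperbolic $3$-manifold $M$ with a pseudo-Anosov suspension flow $\phi$,
\item a depth one foliation $\FF$ of $M$ transverse to $\phi$, and
\item an embedding $N_g\to M$ taking leaves to leaves,
\end{itemize}
such that the first return map of $\phi$ to $L$ is endperiodic and isotopic to $g$.
\end{theorem}

Choose $m$ so that $m\ge p+4$ for the size $p$ of every orbit of ends, and let $S$, $\Phi$ and $f$ be given by Theorem~\ref{th:extension}. The map $f$ is endperiodic, since it equals $g$ outside a compact set. Let $M=M_\Phi$, with suspension flow $\phi$. This manifold is hyperbolic by \ref{F:NT}.

Because $f=\Phi$ on $K_m$, the images of $K_m\times[0,1]$ in $M_f$ and in $M$ are the same quotient space. We denote it by $P$ and regard it as a subset of both manifolds. On $P$ their flows agree, and so do their coordinates $t$.

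\subsection{The transverse surface}
Consider an orbit of $p$ attracting ends. Choose a function $\beta\colon X_1\to[1,p+1]$ that equals $1$ near $c_1$ and $p+1$ near $c_{p+1}$. We take it to be smooth in the flat structure of $\Phi$ and constant near each cone point. Since $f(X_j)=X_{j+1}$ and $f(c_j)=c_{j+1}$ for $j\ge1$, it extends continuously to $E_1$ by the rule $\beta\circ f=\beta+1$. Then $\beta(X_j)\subset[j,j+p]$.

On the image $V$ of $E_1\times[0,1]$ in $M_f$, define
\[
s[x,t]=\beta(x)+t-(p+2)\qquad(x\in E_1,\ 0\le t\le1).
\]
The set $V$ is closed and forward invariant, and $s$ is a well defined proper function on it that increases at unit speed along the flow. The frontier of $V$ lies in the image of $(\del E_1\times[0,1])\cup(X_1\times\{0\})$, where $s\le-1$. Hence $\{s>-1\}$ is open in $M_f$, and the flow identifies it with $\{s=0\}\times(-1,\infty)$. The level set
\begin{equation}\label{eq:level}
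\{s=0\}=\{\,[x,\,p+2-\beta(x)]:x\in X_1\}
\end{equation}
is a closed surface transverse to the flow, namely $X_1$ with its two boundary curves glued by $f^p$.

For an orbit of repelling ends we do the same with time reversed. That is, we extend $\beta$ by $\beta\circ f^{-1}=\beta+1$ and set $s[x,-t]=p+2-\beta(x)-t$ for $x\in E_1$ and $0\le t\le1$. Again $s$ increases at unit speed, and $\{s<1\}$ is identified with $\{s=0\}\times(-\infty,1)$.

Let $\Sigma_+$ and $\Sigma_-$ be the unions of the surfaces $\{s=0\}$ over the attracting and the repelling orbits, and let $\Sigma=\Sigma_+\cup\Sigma_-$. The product regions of different orbits are disjoint. Define
\begin{align*}
Q&=M_f\ssm\big(\Sigma_+\times(0,\infty)\ \cup\ \Sigma_-\times(-\infty,0)\big),\\
O&=M_f\ssm\big(\Sigma_+\times[1,\infty)\ \cup\ \Sigma_-\times(-\infty,-1]\big).
\end{align*}
A point of $M_f\ssm P$ has the form $[x,t]$ with $x$ in some $E_m$ and $0\le t\le1$. In the attracting case it has $s\ge m-p-2\ge1$. In the repelling case it equals $[f(x),t-1]$ and has $s\le p+3-m\le-1$. Therefore $O\subset P$, and we may view $O$ as an open subset of $M$.

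To summarize, $M$ contains the closed transverse surface $\Sigma$, its flow collar $\Sigma\times(-1,1)$ with coordinate $s$, and the compact submanifold $Q$ with $\del Q=\Sigma$. On the collar, $s$ is smooth away from the singular orbits, and near them $s-t$ is locally constant.

\subsection{Spinning}
What follows is Thurston's spinning construction in coordinates.

\begin{proof}[Proof of Theorem~\ref{th:construction}]
Choose a smooth function $\eta$ on $(-1,1)\ssm\{0\}$ with $\eta'\ge0$, such that $\eta(s)=-1/s$ near $0$ and $\eta(s)=0$ for $|s|\ge1/2$. Define $\theta\colon M\ssm\Sigma\to\R/\ZZ$ by
\[
\theta=t+\eta(s)
\]
on the collar and $\theta=t$ elsewhere. Its derivative along $\phi$ is at least $1$. Near $\Sigma$, the form $d\theta$ is a positive multiple of $s^2\,dt+ds$, which extends across $\Sigma$ and is positive on the flow direction. So the level sets of $\theta$, together with $\Sigma$, form a cooriented foliation $\FF$ of $M$ transverse to $\phi$. Near the singular orbits its leaves are simply level sets of $t$.

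Reparametrize the flow on $M\ssm\Sigma$ so that $\theta$ increases at unit speed. Since $|\eta(s)|\to\infty$ as $s\to0$, the new flow is complete. Hence $\theta$ is a fibration, and the new flow transitively permutes the leaves in each component of $M\ssm\Sigma$. By \eqref{eq:level} and its repelling analogue, each component of $\Sigma$ contains a loop along which $t$ changes by $\pm p\neq0$. The nearby leaves, on which $t-1/s$ is constant, therefore spiral onto $\Sigma$ from both sides. It follows that no leaf in $M\ssm\Sigma$ is compact, and $\FF$ has depth one.

It remains to identify the leaves in $Q$. Define $J\colon\intr(Q)\to M_f$ to be the inclusion outside the collar, and
\[
J(z,s)=(z,s+\eta(s))\qquad\text{on }\Sigma_+\times(-1,0)\text{ and }\Sigma_-\times(0,1).
\]
It stretches these two regions onto $\Sigma_+\times(-1,\infty)$ and $\Sigma_-\times(-\infty,1)$, so it is a homeomorphism. It takes oriented flow lines to oriented flow lines and satisfies $t\circ J=\theta$. Thus $J^{-1}$ carries the fiber $L\times\{0\}$ onto a leaf of $\FF$, and the first return map of $\phi$ to this leaf is $f$.

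Finally, $J^{-1}$ extends to a homeomorphism $N_f\to Q$, which sends the endpoint of the escaping ray through $z\in\Sigma$ to $z$. Composing it with the foliation preserving homeomorphism $N_g\to N_f$ of Section~\ref{sec:endperiodic} gives the required embedding.
\end{proof}

\subsection{The converse}
Since $(3)\Rightarrow(2)$ is immediate, the following completes the proof of Theorem~\ref{th:main}.

\begin{proposition}\label{prop:converse}
A homeomorphism isotopic to an spA map is atoroidal.
\end{proposition}

\begin{proof}
Let $M$, $\FF$ and $\phi$ be as in the definition, and let $f_0$ be the first return map to $L$. It suffices to show that $f_0$ has no periodic curve.

Closing up segments of a dense orbit of $\phi$ shows that every leaf meets a closed transversal. By Novikov's theorem \cite[Chapter 4]{Cal07}, the leaves of such a foliation are $\pi_1$-injective and its closed transversals are homotopically nontrivial. The component $U$ of $M\ssm\FF_0$ containing $L$ is the mapping torus of $f_0$. An element of $\pi_1(U)$ either lies in $\pi_1(L)$ or, since $L$ is connected, is freely homotopic to a closed transversal. Hence $\pi_1(U)$ injects into $\pi_1(M)$.

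A periodic curve of $f_0$ would give a subgroup $\ZZ^2$ of $\pi_1(U)$, and so of $\pi_1(M)$. This is impossible because $M$ is closed and hyperbolic.
\end{proof}

\end{document}
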